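# Third Order Two-Component Systems Possessing One Higher Symmetry: Integrability and Classification in Weight Zero

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the 0-homogeneous third order two-component evolution systems that have a higher symmetry and whose main matrix has distinct nonzero eigenvalues. All coefficients, including the main matrix, are arbitrary analytic functions of the dependent variables, and the symmetry may have any order $m\ge4$. Up to point and reciprocal transformations there are exactly two non-triangular systems. They are the potential modified Drinfeld–Sokolov systems of types $A_4^{(2)}$ and $C_2^{(1)}$. We also prove that one higher symmetry implies infinitely many for every system with linear part $(\lambda_1u_{xxx},\lambda_2v_{xxx})$, where $\lambda_1\lambda_2(\lambda_1-\lambda_2)\neq0$. The nonlinear terms need not be polynomial or homogeneous.

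## 1. Introduction

Lists of integrable systems are usually obtained by fixing a finite-dimensional ansatz and asking for a symmetry of a chosen order. This leaves open what lies outside the ansatz, and whether one symmetry guarantees a hierarchy. We study both questions for two-component systems of third order.

We work over $\mathbb C$. Write $\mathbf u=(u,v)$ and $\mathbf u_k=D^k\mathbf u$, where $D$ is the total $x$-derivative. Nothing depends explicitly on $x$ or $t$. A field $S$ is a *symmetry* of $\mathbf u_t=K$ if $K_*(S)=S_*(K)$, where the star denotes the Fréchet derivative. A system is *integrable* if it has symmetries of arbitrarily high order. It is *triangular* if one equation contains only its own dependent variable.

A system is *0-homogeneous* if it is homogeneous when $u,v$ have weight 0 and $D$ has weight 1. The general third order system of this kind, polynomial in the derivatives, is

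$$\mathbf u_t=\Lambda(\mathbf u)\mathbf u_3+\mathcal A(\mathbf u)(\mathbf u_1,\mathbf u_2)+\mathcal B(\mathbf u)(\mathbf u_1,\mathbf u_1,\mathbf u_1). \tag{1}$$

Here $\Lambda$ is the *main matrix*, $\mathcal A$ and $\mathcal B$ are multilinear, and all three are analytic in $\mathbf u$. Symmetries of (1) are also taken to be polynomial in the derivatives, with analytic coefficients.

The class (1) is preserved by point transformations of $\mathbf u$. It is also preserved by *reciprocal transformations* $dx'=R\,dx+\sigma\,dt$, $t'=t$, where $R(\mathbf u)\ne0$ and $D_tR=D\sigma$.

Sanders and Wang [1] classified homogeneous scalar equations of positive and of zero weight. Fokas [2] conjectured that one symmetry of a scalar equation, or $N$ symmetries of an $N$-component system, imply infinitely many. One symmetry is not enough for two components in order four [3].

Third order two-component systems were classified by Foursov [4] in weight 2, with symmetries of prescribed orders. Meshkov and Balakhnev [5] treated non-polynomial systems with particular constant main matrices. Van der Kamp [6] solved the symmetry conditions at the quadratic level in all orders. Talati [7] considered (1) with constant coefficients, $\Lambda=\operatorname{diag}(5+3\sqrt5,5-3\sqrt5)$ and a symmetry of order seven, and found one non-triangular system. Examples of (1) with non-constant $\Lambda$ appear in [8, 9].

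The strongest general results are due to Mikhailov, Novikov and Wang [10]. They classify homogeneous polynomial hierarchies that start in order 3 or 5, with constant main matrix and *positive* weights. Their Theorem 4.10 derives infinitely many symmetries from one, provided that the system already has infinitely many approximate symmetries of degree two. Shi [11] proves a related result for positive weights and linear part $(u_4,-v_4)$.

Here we settle weight zero, where the unknown coefficients are functions. We prescribe neither the main matrix nor the order of the symmetry. In order three we also remove polynomiality, homogeneity and the hypothesis on approximate symmetries from the one-symmetry theorem. The two normal forms below are known; the new statement is that there are no others. Zero eigenvalues and lower order linear terms are not treated.

Several tools are borrowed. The symbolic method, and the use of one symmetry to remove obstructions to others, come from [12, 1]. The vanishing of amplitudes on resonance surfaces goes back to Zakharov and Schulman [13]. Pole cancellation and the bootstrap relation are adapted from affine Toda theory [14]. Common linear factors in degree three are also treated by restriction in [11].

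## 2. The Main Results

Consider the systems

$$\begin{aligned}u_t&=4u_3+3v_3-3(u_1+2v_1)v_2-2u_1^3+3u_1v_1^2,\\ v_t&=3u_3+v_3+3(u_1+2v_1)u_2+3u_1^2v_1-2v_1^3,\end{aligned}\tag{2}$$

and

$$\begin{aligned}u_t&=-2u_3-3u_1v_2-\tfrac12u_1^3+\tfrac32u_1v_1^2,\\ v_t&=v_3+3u_1u_2+\tfrac32u_1^2v_1-\tfrac12v_1^3.\end{aligned}\tag{3}$$

Written for $(6u_1,6v_1)$ and multiplied by 12, the flow (2) is the system displayed in [7]. System (3) is the potential modified Hirota–Satsuma system.

**Theorem 2.1.** *Suppose that $\Lambda$ has distinct nonzero eigenvalues and that (1) has a symmetry of order at least 4. Near a generic point, point and reciprocal transformations bring (1) to a triangular system, to (2), or to (3). These alternatives exclude each other.*

*If the eigenvalues are constant, the reciprocal transformation is a scaling of $x$. If all coefficients are constant, the point transformation can be taken linear.*

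**Proposition 2.2.** *Systems (2) and (3) are integrable. Their conserved densities $R(u,v)$ are, respectively,*

$$R=c_0+c_1e^{-u}+c_2e^{u-v}+c_3e^{2v},\qquad R=c_0+c_1e^{u-v}+c_2e^{v}+c_3e^{-u-v}.\tag{4}$$

*The reciprocal transformation defined by any of these densities gives an integrable system.*

Thus (2)–(4) describe, up to point transformations, all systems in Theorem 2.1 that cannot be made triangular.

In the next theorem a *field* is a formal sum of differential polynomials of degrees $1,2,3,\dots$. Let

$$K=(\lambda_1u_3,\lambda_2v_3)+\text{arbitrary terms of degree}\ge2,\qquad \lambda_1\lambda_2(\lambda_1-\lambda_2)\ne0.\tag{5}$$

The linear part of a symmetry commutes with that of $K$, so it has the form $(\Omega_1(D)u,\Omega_2(D)v)$. We call the symmetry *higher* if one of the polynomials $\Omega_i$ has degree at least 4.

**Theorem 2.3.** *If (5) has one higher symmetry, then it has commuting symmetries with nonzero linear parts $(\mu_1u_n,\mu_2v_n)$ for infinitely many $n$. If $\deg\Omega_1\ge4$, infinitely many of them have $\mu_1\ne0$. If both $\Omega_i$ have degree at least 4, every $n\ge7$ prime to 10 occurs.*

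*If the nonlinear part of $K$ is an analytic function of $\mathbf u,\mathbf u_1,\mathbf u_2$, these symmetries are analytic and have order $n$.*

The statement fails in order four [3]. It also fails for $\lambda_1=\lambda_2$, as Appendix D shows. We prove Theorem 2.3 first.

### Symbols and amplitudes

A *channel* of degree $n$ is a list $I=(i;j_1,\dots,j_n)$ of indices in $\{1,2\}$. It is *mixed* if both values occur in it. Let $\mathbf e_1,\mathbf e_2$ be the standard basis. The *symbol* $E_I=E^i_{j_1\dots j_n}(\xi_1,\dots,\xi_n)$ of a field $E$ is the coefficient of $\epsilon_1\cdots\epsilon_ne^{(\xi_1+\dots+\xi_n)x}$ in $E^i$ evaluated at $\mathbf u=\sum\epsilon_ke^{\xi_kx}\mathbf e_{j_k}$. Put

$$\Delta^\Omega_I=\sum_k\Omega_{j_k}(\xi_k)-\Omega_i\Big(\sum_k\xi_k\Big),$$

and write $\Delta_I$ when $\Omega_j(\xi)=\lambda_j\xi^3$. For $n\ge2$ we have $\Delta_I\ne0$.

Define rational functions $T_I$ and *amplitudes* $A_I$ by $T^i_j=\delta^i_j$ and

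$$\Delta_IT_I=A_I=K\langle T\rangle_I,\qquad E\langle T\rangle_I=\sum E^i_{e_1\dots e_p}(\xi_{B_1},\dots,\xi_{B_p})\,T^{e_1}_{B_1}\cdots T^{e_p}_{B_p}.$$

The sum runs over partitions of $\{1,\dots,n\}$ into $p\ge2$ blocks and over $e_1,\dots,e_p\in\{1,2\}$. Here $\xi_B=\sum_{k\in B}\xi_k$, and $T^e_B$ carries the indices and variables of $B$. Thus $A_I$ is a sum over rooted trees, and each of its denominators omits at least one variable.

**Lemma 2.4.** *For every $\Omega$ there is exactly one field $S$ with rational symbols and linear part $\Omega$ that commutes with $K$. It is given recursively by*

$$S\langle T\rangle_I=\Delta_I^\Omega T_I.\tag{6}$$

*Any two such fields commute. If the symbols of $S$ of degree below $n$ are polynomials, then so is $\Delta_IS_I$ in degree $n$.*

*Proof.* Rational symbols can be composed, because substituting sums over disjoint blocks never annihilates a denominator. The $T_I$ are the symbols of an invertible formal change of variables that turns $K$ into its linear part. In the new variables, the bracket with $K$ multiplies a symbol by $\pm\Delta_I$. Hence the fields commuting with $K$ become linear and diagonal. Transforming back gives (6). The last assertion is the degree $n$ part of $[K,S]=0$. ∎

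In degree two, (6) reads $S_I=\Delta^\Omega_IK_I/\Delta_I$. In particular, if $\Omega_e(0)=0$, then

$$S^i_{ie}(\xi,0)=K^i_{ie}(\xi,0)\,\frac{\Omega_i'(\xi)-\Omega_e'(0)}{3\lambda_i\xi^2}.\tag{7}$$

For $I=(i;i,i,i)$ we have $\Delta_I=-3\lambda_i(\xi_1+\xi_2)(\xi_1+\xi_3)(\xi_2+\xi_3)$. The next lemma covers the other channels. Put $\xi_0=-\sum_{k\ge1}\xi_k$ and $j_0=i$.

**Lemma 2.5.** *Let $n\ge3$ and $I\neq(i;i,i,i)$. If $I=(i;i,j,j)$ up to the order of the inputs, then $\Delta_I$ is $\xi_2+\xi_3$ times a nondegenerate quadratic form. Otherwise $\Delta_I$ is irreducible. Let $Z_I$ be the zero set of the nonlinear irreducible factor. If $m\ge4$ and $\sum_{k=0}^n\gamma_k\xi_k^m$ vanishes on $Z_I$, then all $\gamma_k=0$.*

*Proof.* We have $\Delta_I=\sum_{k=0}^n\lambda_{j_k}\xi_k^3$. Renumber so that $j_0=j_1$. Put $d=\xi_0-\xi_1$ and $p=\xi_0+\xi_1=-\sum_{k\ge2}\xi_k$. Then

$$\Delta_I=\tfrac14\lambda_{j_0}p(p^2+3d^2)+C,\qquad C=\sum_{k\ge2}\lambda_{j_k}\xi_k^3 .$$

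The form $p$ divides $C$ only when $n=3$ and $j_2=j_3$.

Suppose $p\nmid C$. Solving $\Delta_I=0$ gives $d^2$ as a function of $\xi_2,\dots,\xi_n$ with a simple pole on $p=0$. This function is not a square, so $\Delta_I$ is irreducible.

The parts of $\sum\gamma_k\xi_k^m$ that are odd and even in $d$ vanish on $Z_I$ separately. The odd part is $\gamma_0-\gamma_1$ times a product of linear forms, so $\gamma_0=\gamma_1$. After we substitute for $d^2$, the polynomial $(p+d)^m+(p-d)^m$ has a pole of order $3\lfloor m/2\rfloor-m>0$ on $p=0$. Hence $\gamma_0=0$. The remaining $\gamma_k$ vanish because $\xi_2,\dots,\xi_n$ are independent on $Z_I$.

In the other case take $j_0=j_1=1$, $j_2=j_3=2$, and put $\tilde d=\xi_2-\xi_3$ and $\rho=\lambda_2/\lambda_1$. Then $Z_I$ is the cone $p^2+3d^2=\rho(p^2+3\tilde d^2)$. Parity gives $\gamma_0=\gamma_1$ and $\gamma_2=\gamma_3$.

Set $p=1$ and define the polynomial $f$ by $f(d^2)=(1+d)^m+(1-d)^m$. A nontrivial relation would make the affine map $\tilde d^2\mapsto d^2$ permute the roots of $f$ with their multiplicities, and so fix their mean. The only fixed point of this map is $-1/3$. The mean is $-(m-2)/3$ for odd $m$ and $-(m-1)$ for even $m$. This is impossible for $m\ge4$. ∎

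From now on $S$ is a higher symmetry of (5), with linear part $\Omega$.

**Lemma 2.6.** *We have $A_I=0$ on $Z_I$ for every mixed channel of degree at least 3. The same holds for $I=(i;i,\dots,i)$ of degree at least 4 if $\deg\Omega_i\ge4$.*

*Proof.* The equation of $Z_I$ involves every variable, so the left side of (6) has no pole along $Z_I$. By Lemma 2.5 the top homogeneous part of $\Delta_I^\Omega$ is not identically zero on the cone $Z_I$. Neither, then, is $\Delta_I^\Omega$. Hence $T_I=A_I/\Delta_I$ has no pole along $Z_I$. ∎

### Quadratic resonances

Define $r$, up to inversion, by

$$q(\xi,\eta)=\lambda_1(\xi^2-\xi\eta+\eta^2)-\lambda_2(\xi+\eta)^2=(\lambda_1-\lambda_2)(\xi-r\eta)(\xi-\eta/r).$$

Then

$$\Delta^2_{11}=(\xi+\eta)q(\xi,\eta),\qquad \Delta^1_{12}=-\eta\,q(\xi,-\xi-\eta),\qquad \Delta^i_{ii}=-3\lambda_i\xi\eta(\xi+\eta).$$

We call $(2;1,1)$ and $(1;1,2)$ the *$r$-channels*. Such a channel is *active* if $T_I$ has a pole along a factor coming from $q$. Exchanging the indices 1 and 2 defines $s$ and the *$s$-channels* $(1;2,2)$ and $(2;2,1)$.

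With $w=r+1/r$ and $\tilde w=s+1/s$ we have

$$\frac{\lambda_2}{\lambda_1}=\frac{1+r^3}{(1+r)^3}=\frac{w-1}{w+2},\qquad w+\tilde w=-1,\qquad r,s\notin\{0,-1\}.$$

The case $w^2+w-1=0$ will be called *golden*. It gives the eigenvalue ratio of (2). In this case $r$ is a primitive fifth root of unity and $s=r^{\pm2}$.

**Lemma 2.7.** *Outside the golden case the following hold.*

*(a) If $(1;1,2)$ is active, then $w\in\{0,2\}$.*

*(b) An $r$-channel and an $s$-channel cannot both be active.*

*Proof.* (a) Suppose $w\notin\{0,2\}$. After inverting $r$ if necessary, $K^1_{12}$ is not identically zero on the line through $(r,-1-r)$. For $I=(1;1,2,2)$ and generic $\kappa$, consider

$$(\xi,\eta,\zeta)=\kappa\,(r^2,\,-r-r^2,\,1+r).\tag{8}$$

Both $(\xi,\eta)$ and $(\xi+\eta,\zeta)$ lie on that line, and $\eta+\zeta\ne0$. So the point lies on $Z_I$, and the term $K^1_{12}(\xi+\eta,\zeta)T^1_{12}(\xi,\eta)$ of $A_I$ is unbounded near it. The other five denominators at this point are

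$$\Delta^2_{12}(\xi,\eta)=(\lambda_1-\lambda_2)(\xi+\eta)^3,\quad \Delta^1_{22}(\eta,\zeta)=3\lambda_1\kappa\xi(\eta+\zeta),\quad \Delta^2_{22}(\eta,\zeta)=-3\lambda_2\eta\zeta(\eta+\zeta),$$

$$\Delta^1_{12}(\xi,\zeta)=-3\lambda_1\kappa^3r^3w(w+2),\qquad \Delta^2_{12}(\xi,\zeta)=-3\lambda_1\kappa^3r^3\,\frac{w^2+w-1}{w+2}.$$

None is zero, which contradicts Lemma 2.6.

(b) Suppose that channels of both kinds are active. If $w,\tilde w\notin\{0,2\}$, then by (a) and its mirror image the active channels are exactly $(2;1,1)$ and $(1;2,2)$. Take $I=(1;1,1,2)$ and the point $\kappa(r,1,s+rs)\in Z_I$. The term $K^1_{22}(\xi+\eta,\zeta)T^2_{11}(\xi,\eta)$ is unbounded near this point. The other terms are regular, since $T^e_{12}$ now has poles only where an argument vanishes. This again contradicts Lemma 2.6.

By symmetry it remains to treat $w\in\{0,2\}$. Let $(\mu_1,\mu_2)\xi^m$ be the top part of $\Omega$. The top part of $\Delta^\Omega_I$ vanishes on every polar line of $T_I$. This gives

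$$|\mu_2||1+r|^m=|\mu_1||1\pm r^m|,\qquad |\mu_1||1+s|^m=|\mu_2||1\pm s^m|.$$

Hence $|1+r|^m|1+s|^m=|1\pm r^m||1\pm s^m|$ for some choice of the two signs.

If $w=0$, take $r=\mathrm i$ and $s=e^{2\pi \mathrm i/3}$. The left side is $2^{m/2}$. The right side is at most 4, and at most $2\sqrt3$ when $m=4$. This is a contradiction.

If $w=2$, take $r=1$ and $s=-\varphi^2$, where $\varphi=(1+\sqrt5)/2$. We obtain $2^{m-1}\le\varphi^m+\varphi^{-m}$. For $m=4$ this reads $8\le7$, and the left side grows faster than the right. ∎

It remains to control the linear factors of $\Delta_I$ in degree three. Each is of the form $\varepsilon=\eta+\zeta$ in a channel $I=(i;i,j,j)$ with variables $\xi,\eta,\zeta$, where $i=j$ is allowed. Put

$$f_e(\xi)=K^i_{ie}(\xi,0),\qquad g_e(\eta)=(\varepsilon T^e_{jj})|_{\varepsilon=0},\qquad P=f_1g_1+f_2g_2,$$

and $X=3\lambda_i\xi^2$, $Y=3\lambda_j\eta^2$. As $\varepsilon\to0$,

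$$T_I=\frac{P}{\varepsilon^2(Y-X)}+O(\varepsilon^{-1}),\qquad S_I=\Delta^\Omega_IT_I-\frac1\varepsilon\sum_eS^i_{ie}(\xi,0)g_e+O(1).\tag{9}$$

The second formula holds for every field of Lemma 2.4 whose quadratic symbols are polynomials.

**Lemma 2.8.** *If $\deg\Omega_i\ge4$ or $\deg\Omega_j\ge4$, then $P=0$.*

*Proof.* The quadratic symbols of $S$ are polynomials. So $f_e\ne0$ implies $\Omega_e(0)=0$, and $g_e\neq0$ implies $\Omega_j(\eta)+\Omega_j(-\eta)=\Omega_e(0)$.

Suppose $P\ne0$. Then $\Omega_j$ is odd, and $\Omega_e(0)=0$ whenever $g_e\neq0$. Thus $\Delta_I^\Omega=\varepsilon(\Omega_j'(\eta)-\Omega_i'(\xi))+O(\varepsilon^2)$. By (7), the vanishing of the residue of $S_I$ in (9) reads

$$f_1g_1H_1+f_2g_2H_2=0,\qquad H_e=\frac{\Omega_j'(\eta)-\Omega_e'(0)}{Y}-\frac{\Omega_i'(\xi)-\Omega_e'(0)}{X}.$$

Assume $\deg\Omega_i\ge4$; otherwise exchange the roles of $\xi$ and $\eta$ below. Then $H_e\neq0$, and $h=H_1/H_2$ tends to 1 as $\xi\to\infty$. Also $h=-f_2g_2/(f_1g_1)$ is a function of $\xi$ times a function of $\eta$, and $h\not\equiv1$ because $P\ne0$. So $h$ is a nonconstant function of $\xi$ alone.

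In the identity $\partial_\eta H_1=h\,\partial_\eta H_2$ both derivatives depend only on $\eta$, so both vanish. Their difference gives $\Omega_1'(0)=\Omega_2'(0)$. Then $h\equiv1$, a contradiction. ∎

### Proof of Theorem 2.3

Let $\bar S$ be the field of Lemma 2.4 with linear part $\bar\Omega_i=\mu_i\xi^n$. We choose $n,\mu_1,\mu_2$ so that its quadratic symbols $\Delta_I^{\bar\Omega}T_I$ are polynomials. We then show that all its symbols are.

*Case 1: both $\Omega_i$ have degree at least 4.* Take $n\ge5$ odd. In degree two, each of $\xi,\eta,\xi+\eta$ that divides $\Delta_I$ also divides $\Delta_I^{\bar\Omega}$.

If no $s$-channel is active, put $\mu_1=(1+r)^n$ and $\mu_2=1+r^n$. The symmetric form $\mu_1(\xi^n+\eta^n)-\mu_2(\xi+\eta)^n$ vanishes at $(r,1)$. It is therefore divisible by $q$, also when $r=1$. This removes the poles in both $r$-channels.

If only $s$-channels are active, put $\mu_1=1+s^n$ and $\mu_2=(1+s)^n$. Since $s\ne-1$, we have $\mu_1\neq0$ for at least one of any two consecutive odd $n$.

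If both kinds are active, the case is golden by Lemma 2.7. Take $n$ prime to 10 and use the first choice of $\mu_1,\mu_2$. Every primitive fifth root of unity $\theta$ satisfies $(1+\theta)(1+\theta^2)=-\theta^4$. Hence $\mu_2(1+s^n)=\mu_1(1+s)^n$ for $s=r^2$, and the poles in the $s$-channels disappear as well.

*Case 2: $\deg\Omega_1=m\ge4$ and $\deg\Omega_2\le3$,* after exchanging the components if necessary. Put $(\mu_1,\mu_2)=(1,0)$, and let $n$ be an odd multiple of $m$.

In degree two the reduced denominator of $T_I$ is homogeneous, so it divides the degree $m$ part of $\Delta_I^\Omega$. In the mixed channels that part is a nonzero constant times $\xi^m+\eta^m$, or $\xi^m-(\xi+\eta)^m$, or the $m$-th power of a linear form. In each case it divides $\Delta_I^{\bar\Omega}$. In $(1;1,1)$ the poles at $\xi=0$ and $\eta=0$ cancel. A pole at $\xi+\eta=0$ forces $m$, and hence $n$, to be odd, so it cancels too. In $(2;2,2)$ we have $\Delta_I^{\bar\Omega}=0$.

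*Higher degrees.* Suppose all lower symbols of $\bar S$ are polynomials. By Lemma 2.4, $\bar S_I$ can have poles only along factors of $\Delta_I$.

Along $Z_I$, formula (6) shows that $\bar S_I-\Delta^{\bar\Omega}_IT_I$ is regular. By Lemma 2.6, $T_I$ is regular there, except possibly for $I=(2;2,\dots,2)$ in Case 2. In that channel $\Delta_I^{\bar\Omega}=0$.

Along a linear factor $\varepsilon$, formulas (7) and (9) give

$$\bar S_I=\Delta_I^{\bar\Omega}T_I-\frac{n\mu_i\xi^{n-1}P}{\varepsilon X}+O(1).$$

If $i=j=2$ in Case 2, the first two terms are zero. Otherwise $P=0$ by Lemma 2.8, so $T_I$ has at most a simple pole. The factor $\Delta_I^{\bar\Omega}$ cancels this pole unless we are in Case 2 with $j=1$ and $m$ even. In that event $g_1=g_2=0$ and $\Delta_I^\Omega|_{\varepsilon=0}\ne0$. Then (9), applied to $S$, shows that $T_I$ itself is regular.

So $\bar S$ is a symmetry. Commutativity is part of Lemma 2.4. Analyticity is proved in Appendix C. ∎

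### Proof of Proposition 2.2

The densities (4) are computed in Appendix B. Both systems have the form $u_t=\delta H/\delta u_1$, $v_t=\delta H/\delta v_1$, with, respectively,

$$H=-2u_2^2-3u_2v_2-\tfrac12v_2^2-\tfrac32u_1^2v_2+3v_1^2u_2-\tfrac12(u_1^4-3u_1^2v_1^2+v_1^4),$$

$$H=u_2^2-\tfrac12v_2^2-\tfrac32u_1^2v_2-\tfrac18(u_1^4-6u_1^2v_1^2+v_1^4).$$

We use the following theorem of Feigin and Frenkel [15, Section 3]. Let $\alpha_0,\dots,\alpha_l$ be the simple roots of an affine Lie algebra, written as linear forms in orthonormal coordinates on the finite Cartan subalgebra. Consider the Hamiltonian flows of the above form, with $H$ polynomial in the derivatives, that conserve every $e^{\alpha_k}$. These flows commute, and they are spanned by one homogeneous flow for each positive exponent of the algebra, with that exponent as weight. They form the potential modified hierarchy of Drinfeld and Sokolov [16].

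The forms $-u,\ u-v,\ 2v$ are the simple roots of $A_4^{(2)}$, whose exponents are the integers prime to 10. The forms $u-v,\ v,\ -u-v$ are those of $C_2^{(1)}$, whose exponents are the odd integers. So (2) and (3) are integrable. All flows of the two hierarchies conserve (4), and therefore survive the reciprocal transformations. ∎

### Proof of Theorem 2.1

The two eigendirections of $\Lambda$ define local coordinates in which $\Lambda=\operatorname{diag}(\lambda_1,\lambda_2)$. Homogeneous parts of a symmetry are symmetries, so we may take $S$ homogeneous of weight $m\ge4$.

Expanded at any constant solution, (1) has the form (5). By Lemma 2.4, $S$ has a nonzero linear part $(\mu_1u_m,\mu_2v_m)$ there. Thus the preceding lemmas hold at *every* point $(u,v)$. Formula (7) gives $3\lambda_i\,d\mu_i=m\mu_i\,d\lambda_i$, so

$$\mu_i^3=C_i\lambda_i^m\quad\text{with constants }(C_1,C_2)\ne(0,0).\tag{10}$$

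**Step 1: making one eigenvalue constant.** Say $\mu_1\ne0$. Theorem 2.3 gives a formal symmetry $\bar S$ of order $n>m$ that commutes with $S$ and whose first leading coefficient $\bar\mu$ is invertible. By (6) it is homogeneous of weight $n$.

We use formal diagonalisation [17]. There is a series $G=1+G_1D^{-1}+\cdots$ with $G(D_t-K_*)G^{-1}=D_t-\operatorname{diag}(F_1,F_2)$. For $E\in\{K,S,\bar S\}$, let $D_E$ be differentiation along $E$, and write $G(D_E-E_*)G^{-1}=D_E-\tilde E$. These three operators commute. The $(1,2)$ entry $y$ of $\tilde E$ satisfies $D_ty=F_1y-yF_2$. Its leading term shows that $y=0$, and the same holds for the $(2,1)$ entry.

The $(1,1)$ entries $L_E$ therefore satisfy

$$D_EL_{\bar S}-[L_E,L_{\bar S}]=D_{\bar S}L_E .$$

For $E=K,S$ the right side has order less than $n$. Hence $D_EL_{\bar S}^{-1/n}-[L_E,L_{\bar S}^{-1/n}]$ has order at most $-2$. Taking residues shows that $\bar\mu^{-1/n}$ is a conserved density of both $K$ and $S$. For $E=K$, the coefficient of $D^{n+2}$ shows that $\bar\mu^{-1/n}$ is a constant multiple of $R=\lambda_1^{-1/3}$.

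Conservation of $R$ is the vanishing of an analytic variational derivative, so it follows from the identity for Taylor series. The reciprocal transformation with density $R$ thus applies to both flows, and it replaces $\Lambda$ by $R^3\Lambda$. We may now assume that $\lambda_1$ is constant, and write

$$\begin{aligned}u_t&=\lambda_1u_3+a\,u_1u_2+b_0u_2v_1+b_1u_1v_2+c\,v_1v_2+\cdots,\\ v_t&=\lambda_2v_3+\tilde a\,v_1v_2+\tilde b_0v_2u_1+\tilde b_1v_1u_2+\tilde c\,u_1u_2+\cdots,\end{aligned}$$

where the dots are cubic in $u_1,v_1$. We have $K^1_{12}=\xi\eta(b_0\xi+b_1\eta)$ and $K^1_{22}=c\,\xi\eta(\xi+\eta)$. So $(1;1,2)$ is active exactly when $b=(b_0,b_1)\ne0$, and $(1;2,2)$ exactly when $c\ne0$.

**Step 2: if $b=c=0$ on an open set, the system is triangular.** In this case $A_I=K_I$ for every mixed cubic channel with $i=1$. These symbols are constant multiples of $\xi\eta\zeta$, except that $K^1_{112}$ also contains $a_v\,\xi\eta(\xi+\eta)$. Each is a product of linear forms, so each is zero by Lemma 2.6.

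The first equation is therefore $u_t=\lambda_1u_3+a(u)u_1u_2+f(u,v)u_1^3$. Now $A^1_{1112}=6f_v\,\xi_1\xi_2\xi_3$, and Lemma 2.6 gives $f_v=0$.

**Step 3: if $\lambda_2$ is not constant, the system is triangular.** At generic points Lemma 2.7(a) gives $b=0$. If $c\ne0$, then $\mu_1(1+s)^m=\mu_2(1+s^m)$. Together with $\lambda_1(1+s)^3=\lambda_2(1+s^3)$ and (10), this gives

$$C_1(1+s^3)^m=C_2(1+s^m)^3$$

for infinitely many $s$. The coefficient of $s^3$ forces $C_1=0$, and then $C_2=0$, a contradiction. So $c=0$ and Step 2 applies.

From now on $\Lambda$ is constant, and neither $(b,c)$ nor $(\tilde b,\tilde c)$ vanishes identically.

**Step 4: two identities.** Write $K^i_{jk}=\xi\eta\,N^i_{jk}(\xi,\eta)$, so that $N^i_{jk}$ is linear. Put $\hat A_I=A_I/(\xi\eta\zeta)$ in degree three, and $(\partial_1,\partial_2)=(\partial_u,\partial_v)$. Then

$$\hat A^i_{jkl}=B^i_{jkl}+\sum_{\rm cyc}\left(\frac{\partial_lN^i_{jk}(\xi,\eta)}{\zeta}+\sum_e\frac{(\xi+\eta)N^i_{el}(\xi+\eta,\zeta)N^e_{jk}(\xi,\eta)}{\Delta^e_{jk}(\xi,\eta)}\right).\tag{11}$$

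Here $B^i_{jkl}\,\xi\eta\zeta$ is the symbol of the terms cubic in $u_1,v_1$, and the sum cycles the pairs $(j,\xi),(k,\eta),(l,\zeta)$.

Define $\Gamma^i_l$ by $N^i_{il}(\xi,0)=3\lambda_i\Gamma^i_l\xi$. Thus $3\lambda_1(\Gamma^1_1,\Gamma^1_2)=(a,b_0)$ and $3\lambda_2(\Gamma^2_2,\Gamma^2_1)=(\tilde a,\tilde b_0)$.

Let $\Delta^i_{jk}(\xi,\eta)=0$ with $\xi\eta(\xi+\eta)\ne0$, and let $I=(i;j,k,l)$. Then $I$ is mixed and $(\xi,\eta,0)\in Z_I$. Multiply (11) by $\zeta$ and approach this point along $Z_I$. Apart from $\zeta$, the denominators that vanish are

$$\Delta^i_{jk}(\xi,\eta)=-\Delta^i_{il}(\xi+\eta,\zeta)\sim3\lambda_i(\xi+\eta)^2\zeta,$$

$$\Delta^j_{jl}(\xi,\zeta)\sim-3\lambda_j\xi^2\zeta,\qquad\Delta^k_{kl}(\eta,\zeta)\sim-3\lambda_k\eta^2\zeta.$$

Lemma 2.6 therefore gives the first identity,

$$\partial_lN^i_{jk}(\xi,\eta)=(\Gamma^j_l+\Gamma^k_l-\Gamma^i_l)\,N^i_{jk}(\xi,\eta).\tag{12}$$

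Next, $K^e_{jj}(\eta,\zeta)$ is divisible by $\varepsilon=\eta+\zeta$, so $T^e_{jj}$ is regular on $\varepsilon=0$. Hence $\varepsilon T^i_{ijj}$ tends to $\eta^2\delta_{ij}(\xi)/3$ as $\varepsilon\to0$, where

$$\delta_{ij}(\xi)=\frac{\xi\,\hat A^i_{ijj}(\xi,\eta,-\eta)}{\lambda_i\xi^2-\lambda_j\eta^2}.$$

The second identity is the bootstrap relation: if $\tilde c\ne0$, then identically in $\eta$

$$\delta_{1j}(r)+\delta_{1j}(1)=\delta_{2j}(1+r),\qquad j=1,2.\tag{13}$$

To prove it, take $I=(2;1,1,j,j)$ with variables $(\xi_1,\xi_2,\eta,\zeta)$, near the point $(r,1,\eta,-\eta)\in Z_I$ with $\eta$ generic. A tree in $A_I$ can be singular there only if it contains $T^2_{11}(\xi_1,\xi_2)$, $T^1_{1jj}(\xi_1,\eta,\zeta)$ or $T^1_{1jj}(\xi_2,\eta,\zeta)$. No tree contains two of these. On $Z_I$ we have $\Delta^2_{11}(\xi_1,\xi_2)=-\Delta^2_{2jj}(\xi_1+\xi_2,\eta,\zeta)$. So the singular trees add up to

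$$\begin{aligned}&K^2_{11}(\xi_1+\varepsilon,\xi_2)T^1_{1jj}(\xi_1,\eta,\zeta)+K^2_{11}(\xi_1,\xi_2+\varepsilon)T^1_{1jj}(\xi_2,\eta,\zeta)\\&\qquad-K^2_{11}(\xi_1,\xi_2)T^2_{2jj}(\xi_1+\xi_2,\eta,\zeta).\end{aligned}$$

This sum is bounded by Lemma 2.6, and $K^2_{11}(r,1)\ne0$. Multiplying by $\varepsilon$ and passing to the limit gives (13).

**Step 5: the non-golden case.** By Lemma 2.7(b), after exchanging $u$ and $v$ if necessary, $\tilde b=c=0$. Hence $b\ne0$ and $\tilde c\neq0$ at generic points. Lemma 2.7(a) gives $w\in\{0,2\}$.

Appendix A evaluates (13) for these two values. For $w=2$ it gives $b=0$, a contradiction. For $w=0$ it gives $b_0=0$. After a scaling, the main matrix is that of (3), which we call the *model* in this case. We have

$$b_0=\tilde b_0=0,\qquad b_1\tilde c\neq0.\tag{14}$$

**Step 6: the golden case.** Now the model is (2), with its main matrix diagonalised by a rotation. We scale $\Lambda$ to agree with it. The quadratic terms of the model keep the form $(\ell_1u_1+\ell_2v_1)(-v_2,u_2)$. Moreover $\ell_1\ell_2\ne0$, because $(1,2)$ is not an eigenvector of the main matrix of (2). So the model has $a=\tilde a=b_0=\tilde b_0=0$ and nonzero $b_1,\tilde b_1,c,\tilde c$.

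We measure our coefficients against those of the model. For $\theta=r^{\pm1}$, let $\beta(\theta)$ be the ratio of $N^1_{12}(\theta,-1-\theta)$ to its model value. For $\theta=s^{\pm1}$ use $N^2_{21}$ instead. Let $\gamma$ and $\tilde\gamma$ be the ratios for $c$ and $\tilde c$.

Suppose exactly two terms $n_1/d_1$ and $n_2/d_2$ of a mixed cubic amplitude have vanishing denominators at a point of $Z_I$. Their sum is bounded on $Z_I$ near the point. Approach the point so that $(d_1:d_2)$ converges. This yields a nontrivial linear relation between $n_1$ and $n_2$ whose coefficients depend only on $\Lambda$. By Proposition 2.2 the model satisfies the same relation. If its $n_1,n_2$ are nonzero, then our $n_1,n_2$ have equal ratios to their model values.

At the point (8), the list in the proof of Lemma 2.7 shows that there are two such terms:

$$K^1_{12}(\xi+\eta,\zeta)T^1_{12}(\xi,\eta),\qquad K^1_{22}(\xi+\zeta,\eta)T^2_{21}(\zeta,\xi).$$

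Here $(\zeta,\xi)$ is proportional to $(r^2,-1-r^2)$.

In the channel $(1;1,1,2)$, at the point $(r,1,r^2+r^3)$, the two terms are

$$K^1_{22}(\xi+\eta,\zeta)T^2_{11}(\xi,\eta),\qquad K^1_{12}(\eta,\xi+\zeta)T^2_{21}(\zeta,\xi).$$

Here $(\eta,\xi+\zeta)=r^4(r,-1-r)$ and $(\zeta,\xi)=(1+r^4)(r^3,-1-r^3)$. The denominators $\Delta^e_{12}(\eta,\zeta)$ are nonzero, because $\eta,\zeta$ are real and nonzero while $r,s$ are not real. The remaining two, $\Delta^1_{11}(\xi,\eta)$ and $\Delta^1_{12}(\xi,\zeta)=(\lambda_2-\lambda_1)(\xi+\zeta)^3$, are nonzero as well.

Including inverses and mirror images, we obtain for every primitive fifth root of unity $\theta$

$$\beta(\theta)^2=\beta(\theta^2)\gamma_\theta,\qquad\gamma\tilde\gamma=\beta(\theta)\beta(\theta^3),\tag{15}$$

where $\gamma_\theta=\gamma$ for $\theta=r^{\pm1}$ and $\gamma_\theta=\tilde\gamma$ for $\theta=s^{\pm1}$.

If all $\beta(\theta)$ vanished, we would have $b=\tilde b=0$ and $c\tilde c=0$, which is excluded. The first relation then shows that all $\beta(\theta)$, $\gamma$ and $\tilde\gamma$ are nonzero. The second, for $\theta$ and $\theta^3$, gives $\beta(\theta)=\beta(\theta^{-1})$. So the linear forms $N^1_{12}$ and $N^2_{21}$ are proportional to those of the model, and (14) holds again.

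**Step 7: normalisation.** A substitution $u=f(u')$, $v=g(v')$ multiplies $b_1$ by $g'$ and $\tilde c$ by $f'^2/g'$, and it preserves (14).

By (12) and (14), $\partial_ub_1=0$ and $3\lambda_2\partial_vb_1=\tilde ab_1$. Choose $g$ so that $b_1$ takes its model value. Then $\tilde a=0$. Now (12) gives $\partial_v\tilde c=0$ and $3\lambda_1\partial_u\tilde c=2a\tilde c$. Choose $f$ so that $\tilde c$ takes its model value. Then $a=0$. For constant coefficients, $f$ and $g$ are linear.

In the golden case (15) now gives $\beta(s)=\gamma=\pm1$, and the substitution $u\mapsto-u$ corrects the sign. So in both cases all $N^i_{jk}$ agree with the model.

By (11) and Lemma 2.6, the $N^i_{jk}$ determine $B_I$ in all mixed channels. Let $h_1$ and $h_2$ be the differences of $B^1_{111}$ and $B^2_{222}$ from their model values. Subtracting the identities (13) for the two systems gives

$$h_1\Big(\frac r{r^2-\eta^2}+\frac1{1-\eta^2}\Big)=0,\qquad \frac{h_2(1+r)}{(1+r)^2-\eta^2}=0.$$

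Since $r\neq-1$, we get $h_1=h_2=0$. The system is the model.

**Step 8: the alternatives are distinct.** The ratio of the eigenvalues, up to inversion, is invariant and separates (2) from (3). Near a constant solution, a point or reciprocal transformation with trivial linear part changes $T^i_{jk}$ by a function with poles only on $\xi\eta=0$. So it preserves the active channels. In both models each equation has an active channel, namely $(1;1,2)$ and $(2;1,1)$. A triangular system has an equation with none. ∎

## Appendix

### A. The bootstrap relation for $w=0$ and $w=2$

Let $\tilde b=c=0$ and $\tilde c\ne0$. Quadratic substitutions in $u$ and in $v$ make $a=\tilde a=0$ at a given point without changing $b$ or $\tilde c$ there. With $N(\xi,\eta)=b_0\xi+b_1\eta$, formula (11) gives

$$\hat A^1_{111}(\xi,\eta,-\eta)=B_1+\tilde c\sum_\pm\frac{(\xi\pm\eta)N(\mp\eta,\xi\pm\eta)}{q(\xi,\pm\eta)},$$

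$$\hat A^2_{211}(\xi,\eta,-\eta)=B_2-\tilde c\sum_\pm\frac{(\xi\pm\eta)N(\pm\eta,\xi)}{q(\pm\eta,-\xi\mp\eta)}.$$

Here $B_1$ and $B_2$ do not depend on $\xi,\eta$. The terms containing $a_u$ contribute only to $B_1$.

*The value $w=0$.* Take $(\lambda_1,\lambda_2)=(-2,1)$ and $r=\mathrm i$, so that $q=-3(\xi^2+\eta^2)$. Partial fractions give

$$\delta_{11}(\xi)=\frac{k_1\xi}{\xi^2-\eta^2}+\frac{k_0\xi}{\xi^2+\eta^2},\qquad k_0=\frac{\tilde cb_0}6,$$

$$\delta_{21}(\xi)=\frac{k_2\xi}{\xi^2+2\eta^2}+\frac{\tilde c\,\xi}3\cdot\frac{(b_1-b_0)\xi^2-2b_1\eta^2}{\xi^4+4\eta^4},$$

with constants $k_1,k_2$. In (13) only the $k_2$ term has a pole at $\eta^2=-\mathrm i$, so $k_2=0$. Multiplying the rest by $1-\eta^4$ gives

$$(1-\mathrm i)(k_1+k_0)+(1+\mathrm i)(k_1-k_0)\eta^2=\frac{\tilde c}6\big[(1-\mathrm i)(b_1-b_0)+(1+\mathrm i)b_1\eta^2\big].$$

Hence $2k_0=-\tilde cb_0/6=-k_0$, and $b_0=0$.

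*The value $w=2$.* Take $(\lambda_1,\lambda_2)=(4,1)$ and $r=1$, so that $q=3(\xi-\eta)^2$. Then (13) reads $\hat A^1_{111}(1,\eta,-\eta)=\hat A^2_{211}(2,\eta,-\eta)$. The poles at $\eta=1$ cancel only if

$$4(1+\eta)\big(b_1+(b_1-b_0)\eta\big)+(2-\eta)(2b_1-b_0\eta)$$

has a double zero there. Its value at $\eta=1$ is $9(2b_1-b_0)$. For $b_0=2b_1$ it equals $b_1(1-\eta)(8+2\eta)$. Hence $b_0=b_1=0$.

### B. Conserved densities

Both (2) and (3) have the form $\mathbf u_t=\Lambda\mathbf u_3+\ell\,(-v_2,u_2)+(W_1,W_2)$, where $\ell$ is linear and the $W_i$ are cubic in $u_1,v_1$. Let $R=e^{yu+zv}$, $\alpha=yu_1+zv_1$ and $(y',z')=(y,z)\Lambda$. Modulo total derivatives,

$$D_tR\equiv R\,\big[(z\ell-y'\alpha)u_2-(y\ell+z'\alpha)v_2+yW_1+zW_2\big].$$

Put $Q=\frac12[(z\ell-y'\alpha)u_1-(y\ell+z'\alpha)v_1]$. The right side is a total derivative exactly when the coefficients of $v_1u_2$ and $u_1v_2$ agree and $yW_1+zW_2=\alpha Q$.

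For a general $R(u,v)$ the same conditions hold with $y,z$ replaced by $\partial_u,\partial_v$. So the dimension of the space of densities is the codimension of the ideal that these conditions generate in $\mathbb C[y,z]$.

The exponentials in (4) satisfy the conditions. For (2) the forms $Q$ are, in order,

$$3v_1^2-2u_1^2,\qquad -2u_1^2-5u_1v_1-2v_1^2,\qquad 3u_1^2-2v_1^2.$$

For (3) they are $-\frac12(u_1^2\pm4u_1v_1+v_1^2)$ for $e^{\pm u-v}$ and $\frac12(3u_1^2-v_1^2)$ for $e^v$. It remains to bound the codimension by four.

For (2), the first condition and the coefficients of $u_1^3$ and $v_1^3$ give

$$y^2-yz-z^2+y+2z=0,\quad y(y-1)(4y+3z+4)=0,\quad z(z+2)(3y+z-2)=0.$$

The first two curves meet in the six distinct points $(0,0)$, $(-1,0)$, $(1,-1)$, $(0,2)$, $(1,2)$, $(8,-12)$. By Bézout's theorem all six intersections are simple. The third equation excludes the last two points.

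For (3), the first condition and the coefficient of $u_1^2v_1$ give $y(z+1)=0$ and $(z-1)(y^2+z)=0$. So the ideal contains the coprime quadratics $y(z+1)$ and $z^2-z-2y^2$, and its codimension is at most four.

### C. Convergence

Let the nonlinear part of (5) be analytic in $\mathbf u,\mathbf u_1,\mathbf u_2$. Let $S$ be a formal symmetry whose linear part has order $n\ge4$, and write $S_*=\sum s_kD^k$. In the identity

$$D_tS_*-D_SK_*=[K_*,S_*]$$

the operator $D_SK_*$ has order at most 2. For $k\ge0$, the coefficient of $D^{k+3}$ expresses the off-diagonal part of $s_k$ through the $s_l$ with $l>k$. For $k\ge1$, the coefficient of $D^{k+2}$ then expresses $D(\operatorname{diag}s_k)$ through the same data.

Modulo terms of degree greater than any fixed number, only finitely many $s_k$ are nonzero. The two relations make the top one constant. So $S$ has order $n$.

If $f$ is a formal series of finite order and $Df$ converges, then $f$ converges. This follows by descending induction from $\partial f/\partial u_{k-1}=\partial(Df)/\partial u_k-D(\partial f/\partial u_k)$ and the same formula for $v$. Hence $s_n,\dots,s_1$ and the off-diagonal part of $s_0$ converge. So $S$ is an analytic field plus a formal field $\phi=(\phi_1(u),\phi_2(v))$ vanishing at the origin.

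The coefficient of $D^2$ shows that $3\lambda_1D\phi_1'+D_\phi(\partial K^1/\partial u_2)$ is analytic. Set $v\equiv0$ and $u_k=0$ for $k\ge2$, and take the coefficient of $u_1$. This gives a linear ordinary differential equation for $\phi_1$ with analytic coefficients and leading term $3\lambda_1\phi_1''$. So $\phi_1$ converges, and likewise $\phi_2$.

### D. Equal eigenvalues

The system

$$u_t=u_3+4D(v_1^3u),\qquad v_t=v_3+v_1^4$$

has the fourth order symmetry $(D(v_3+v_1^4),0)$, because its first equation is the linearisation of the equation for $v_1$.

Let $(\Omega_{ij})$ be the linear part of any symmetry, and put $\sigma=\xi_1+\dots+\xi_4$. Consider the channels $(2;2,2,2,2)$, $(1;1,2,2,2)$, $(2;1,2,2,2)$ and $(1;2,2,2,2)$ of the symmetry condition. They show that the following expressions vanish on the cone $\sum\xi_k^3=\sigma^3$:

$$\sum_k\Omega_{22}(\xi_k)-\Omega_{22}(\sigma),\qquad \Omega_{11}(\xi_1)+\sum_{k\ge2}\Omega_{22}(\xi_k)-\Omega_{11}(\sigma),$$

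$$\xi_1\Omega_{21}(\xi_1)-\sigma\Omega_{21}(\sigma),\qquad \sum_k\frac{\Omega_{12}(\xi_k)}{\xi_k}-\frac{\Omega_{12}(\sigma)}\sigma .$$

Lemma 2.5 for this cone, applied to the top homogeneous parts, gives $\deg\Omega_{ij}\le4$. A symmetry is determined by its linear part, since $\Delta_I\ne0$ in degrees at least two. The symmetries therefore form a finite-dimensional space.
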